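\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Roman{theorema}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\mathscr L_a}
\newcommand{\Hh}{\mathscr H}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Gg}{\mathscr G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title[Sharp regularity and analyticity of the regular free boundary]{Sharp regularity and analyticity of the regular free boundary in the thin obstacle problem for degenerate parabolic equations}
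\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity of the regular free boundary in the thin obstacle problem that localizes the obstacle problem for $(\p_t-\Delta_x)^s$, $0<s<1$. For every $\ell>1+s$, if the obstacle is in the parabolic H\"older--Zygmund class of order $\ell$, then the solution has the optimal regularity $1+s$ and the regular set is a graph of order $\ell-s$. If the obstacle is analytic in space and Gevrey of order two in time, so is the regular set. The latter is new even for the parabolic Signorini problem with zero obstacle. Both results on the free boundary have converses: locally, every graph in these classes occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the problem}
Let $a\in(-1,1)$ and $s=(1-a)/2$. For $X=(x,y)\in\R^n\times\R$ put
\[
\La U=|y|^a\p_tU-\operatorname{div}_X(|y|^a\nabla_XU),\qquad \p_y^aU=\lim_{y\to0^+}y^a\p_yU .
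\]
Given an obstacle $\psi(x,t)$, we consider the problem
\begin{equation}\label{pb}
\La U=0\quad\text{for }y>0,\qquad \min\{U-\psi,\,-\p_y^aU\}=0\quad\text{for }y=0 .
\end{equation}
When $a=0$ this is the parabolic Signorini problem. In general, by the extension theorem of \cite{NS,ST}, it is the local form of the obstacle problem $\min\{u-\psi,(\p_t-\Delta_x)^su\}=0$.

We reflect $U$ evenly in $y$. The \emph{coincidence set} is $\Lambda(U)=\{y=0,\ U=\psi\}$, and the \emph{free boundary} $\Gamma(U)$ is its boundary relative to $\{y=0\}$. By a \emph{solution with obstacle $\psi$} in an open cylinder we mean a continuous function $U$, even in $y$, with $\nabla_XU\in L^2_{\rm loc}(|y|^adXdt)$, such that
\[
U\ge\psi\ \text{ on }\{y=0\},\qquad \La U\ge0,\qquad \La U=0\ \text{ outside }\Lambda(U),
\]
the last two conditions being meant weakly. This includes the solutions studied in \cite{BDGP}. All results are local and concern interior times.

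\subsection{Notations}
We use the two-sided cylinders
\[
\Q_\rho=\{|X|<\rho,\ |t|<\rho^2\},\qquad Q_\rho=\Q_\rho\cap\{y=0\},\qquad Q'_\rho=Q_\rho\cap\{x_n=0\},
\]
and write $\Q_\rho(p)$, etc., for their translates. Points of $Q'_\rho$ are denoted by $\xi=(\xi',t)\in\R^{n-1}\times\R$. The graph of $g(\xi)$ is the set $\{x_n=g(x',t),\ y=0\}$. Distances, dilations $f(p+\rho\,\cdot)$ and degrees of polynomials are parabolic. We set $\Hh=\p_t-\Delta_x$ and $P=\p_t-\Delta_{\xi'}$.

The symbol $D^\alpha$ denotes a derivative in $(x,t)$ or in $\xi$, never in $y$. Its order $|\alpha|$ counts each $\p_t$ twice. Since the coefficients of $1+\zeta^2$ are at most those of $(1+\zeta)^2$,
\begin{equation}\label{binom}
\sum_{\beta\le\alpha,\ |\beta|=i}\binom{\alpha}{\beta}\le\binom{|\alpha|}{i}.
\end{equation}

For $\ell>0$, the H\"older--Zygmund class $\Cc^\ell(Q)$ is defined by the norm
\[
\|f\|_{\Cc^\ell(Q)}=\|f\|_{L^\infty(Q)}+\sup_{Q_\rho(p)\subset Q}\ \inf_{\deg q\le\ell}\ \rho^{-\ell}\|f-q\|_{L^\infty(Q_\rho(p))},
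\]
where $q$ runs over polynomials. Locally, $\Cc^\ell$ is the parabolic H\"older class $H^{\ell,\ell/2}$ if $\ell\notin\mathbb N$, and contains it if $\ell\in\mathbb N$. We write $f\in\Gg$ if, locally,
\[
|D^\alpha f|\le C^{|\alpha|+1}|\alpha|!\qquad\text{for all }\alpha .
\]
Thus $\Gg$ consists of the functions that are real analytic in space and of Gevrey class two in time. It contains all real analytic functions.

A point $p\in\Gamma(U)$ is \emph{regular} if
\[
\limsup_{\rho\to0}\rho^{-\kappa_0}\|U-\psi\|_{L^\infty(Q_\rho(p))}>0,\qquad \kappa_0=1+s .
\]
The set of such points is $\Gamma_{\kappa_0}(U)$. The growth estimates proved below show that this agrees with the definition in \cite{BDGP}.

\subsection{Main results}
For $\psi\in H^{4,2}$, Banerjee, Danielli, Garofalo and Petrosyan \cite{BDGP} proved that $U$ is of class $H^{\kappa_0,\kappa_0/2}$ in $(x,t)$, and that $\Gamma_{\kappa_0}(U)$ is locally an $H^{1+\gamma,(1+\gamma)/2}$ graph for some $\gamma>0$. Their work followed \cite{DGPT,PZ} for $a=0$, and \cite{ACM}. For $a=0$, Arya and Shi \cite{AS} obtained the optimal regularity, and the H\"older continuity of the normal to the regular set, with rough coefficients and right-hand sides.

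For $a=0$ and $\psi=0$, Banerjee, Smit Vega Garcia and Zeller \cite{BSZ} showed that the regular set is $C^\infty$, and asked whether it is analytic in the space variables. Higher regularity for the fractional heat operator was studied by Hu and Tang \cite{HT}, and we do not claim $C^\infty$ regularity as new.

More is known for the stationary problem. There the regular set is smooth for smooth obstacles \cite{DS2,JN,KRS} and analytic for analytic ones \cite{KPS,KRS}. Abatangelo and Ros-Oton \cite{AR} proved that $C^{\theta+s}$ obstacles give $C^\theta$ free boundaries when $\theta>2$ and $\theta,\theta\pm s\notin\mathbb N$.

Our first theorem identifies the range of obstacles for which the optimal regularity holds.

\begin{theorema}[Regularity of solutions]\label{T1}
Let $\ell>\kappa_0$, and let $U$ be a solution in $\Q_1$ with obstacle $\psi\in\Cc^\ell(Q_1)$. Then
\[
\sup_{0\le y\le1/2}\|U(\cdot,y,\cdot)\|_{\Cc^{\kappa_0}(Q_{1/2})}\le C(n,a,\ell)\big(\|U\|_{L^2(\Q_1,|y|^adXdt)}+\|\psi\|_{\Cc^\ell(Q_1)}\big).
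\]
The conclusion fails for $\ell=\kappa_0$.
\end{theorema}

The next two theorems characterize the regular set. In both, the graph in part (i) is taken after a rotation in $x$. In part (ii), $g$ is defined near $\xi=0$ and normalized by $g(0)=0$, $\nabla_{\xi'}g(0)=0$.

\begin{theorema}[Sharp smoothness of the regular set]\label{T2}
Let $\ell>\kappa_0$ be any real number.
\begin{enumerate}[\upshape(i)]
\item If $U$ is a solution with obstacle $\psi\in\Cc^\ell$, then $\Gamma_{\kappa_0}(U)$ is relatively open in $\Gamma(U)$ and is locally the graph of a function $g\in\Cc^{\ell-s}$.
\item For every $g\in\Cc^{\ell-s}$ there is a solution near the origin, with an obstacle in $\Cc^\ell$, such that $\Gamma(U)=\Gamma_{\kappa_0}(U)$ is the graph of $g$.
\end{enumerate}
\end{theorema}

\begin{theorema}[Analyticity of the regular set]\label{T3}\hfill
\begin{enumerate}[\upshape(i)]
\item If $U$ is a solution with obstacle $\psi\in\Gg$, then $\Gamma_{\kappa_0}(U)$ is locally the graph of a function $g\in\Gg$.
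\item For every $g\in\Gg$ there is a solution near the origin, with zero obstacle, such that $\Gamma(U)=\Gamma_{\kappa_0}(U)$ is the graph of $g$.
\end{enumerate}
\end{theorema}

Under the hypothesis $\psi\in H^{4,2}$ of \cite{BDGP}, Theorem~\ref{T2} raises the exponent $1+\gamma$ to $4-s$. Theorem~\ref{T3}(i) answers the question of \cite{BSZ}, for every $s\in(0,1)$. Part (ii) shows that the Gevrey exponent two cannot be lowered, so the regular set need not be analytic in time even when $\psi=0$. The same class $\Gg$ appears in the work of Kinderlehrer and Nirenberg \cite{KN} on the Stefan problem.

We say nothing here about nonregular points. For the thin Stefan problem in dimension $n+1\le4$, they are absent at almost every time \cite{CCT}, and at such times our results apply to the whole free boundary.

Unlike \cite{BDGP}, we do not use the boundedness of $\p_tU$, which can fail for our obstacles. We first construct exact solutions with curved free boundaries, by an expansion of the kind introduced by Hadamard \cite{Ha}. We then approximate $U$ by these solutions at every scale. Improvement of flatness around curved profiles, and polynomial expansions at a slit, go back to De Silva and Savin \cite{DS1,DS2}. Linearization arguments for the stationary Signorini problem appear in \cite{An,RS,SY}, and our blow-up dichotomy is modeled on \cite{CRS}. For analyticity we do not use the hodograph--Legendre transform of \cite{KPS,KRS}. We prove an estimate at each tangential frequency, in spaces where the nonlinear terms lose no derivatives, and localize it with K.~Kato's device of powers of a cutoff function \cite{Ka}.

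Section~\ref{S2} contains the constructions, which prove the converses. In Section~\ref{S3} we show that a solution close to the model profile has a $\Cc^{\ell-s}$ free boundary. Theorems~\ref{T1} and \ref{T2} are completed in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}. The Appendix contains the facts (A1)--(A4) and a lemma on the linear equation, which are used throughout.

\section{Existence of solutions with a prescribed free boundary}\label{S2}

\subsection{Homogeneous solutions in the plane}
In the $(z,y)$-plane let
\[
r=\sqrt{z^2+y^2},\qquad \Sigma=\{y=0,\ z\le0\},\qquad L=\p_z^2+\p_y^2+\tfrac ay\p_y .
\]
Equations for $L$ are understood weakly, with the weight $|y|^a$. With the Jacobi polynomials $P_k^{(-s,s)}$ and the notation $(c)_k=c(c+1)\cdots(c+k-1)$, set
\[
W_k(z,y)=\frac{k!}{(1+s)_k(1-s)_k}\,(r+z)^s\,r^kP_k^{(-s,s)}(z/r),\qquad k\ge0 .
\]
In particular $W_0=(r+z)^s$ and $W_1=(r+z)^s(z-sr)/(1-s^2)$. The function $W_1$ is the usual profile at regular points.

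By Jacobi's equation, $LW_k=0$ outside $\Sigma$. Also, $W_k$ is even in $y$, vanishes on $\Sigma$ and is homogeneous of degree $s+k$. The normalized restrictions $\Theta_k$ of the $W_k$ to the unit circle form an orthonormal basis of the even functions in $L^2(\mathbb S^1,|y|^a)$. They are the eigenfunctions of the angular part of $L$, with eigenvalues $\mu_k=(s+k)(k+1-s)>0$. For $k\ge1$, $\p_zW_k$ is therefore a multiple of $W_{k-1}$, and the values $W_k(z,0)=2^sz_+^{s+k}/(1+s)_k$ give
\begin{equation}\label{ladder}
\p_zW_k=W_{k-1}.
\end{equation}
Finally, $W_k/W_0$ is a homogeneous polynomial of degree $k$ in $(z,r)$, with coefficients bounded by $C^k/k!$.

\subsection{Normal coordinates}
Let $g(\xi)$ be smooth and $\nu=(-\nabla g,1)/\sqrt{1+|\nabla g|^2}$, where $\nabla=\nabla_{\xi'}$. Near the graph of $g$ we use the coordinates $(\xi,z)$ given by
\[
x=\Phi(\xi,z)=(\xi',g(\xi))+z\nu(\xi).
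\]
Thus $z$ is the signed distance to the graph at time $t$. Put $G_{ij}=\Phi_i\cdot\Phi_j$ for $i,j<n$, and let $\Delta_G$ be the Laplace--Beltrami operator of this metric. Then
\[
\Hh=\p_t-\p_z^2-\Delta_G-\mathsf h\,\p_z-G^{ij}(\Phi_t\cdot\Phi_i)\p_j,\qquad \mathsf h=\Phi_t\cdot\nu+\p_z\log\sqrt{\det G}.
\]
Let $J=(\nabla g,\nabla^2g,g_t)$. Since $G_{ij}=\delta_{ij}-2zg_{ij}+O(|J|^2)$, we can write
\begin{equation}\label{normal}
\Hh=P-\p_z^2-\mathsf a^{ij}\p_{ij}-\mathsf b^i\p_i-\mathsf h\,\p_z-z\sum_{|\beta|=3}\mathsf e^{i\beta}\,(D^\beta g)\,\p_i,\qquad \mathsf h=Pg+\mathsf c .
\end{equation}
Here $\mathsf a,\mathsf b,\mathsf c,\mathsf e$ are fixed real analytic functions of $(z,J)$, defined where $|z||\nabla^2g|$ is small. As $J\to0$,
\begin{equation}\label{orders}
\mathsf a,\mathsf b=O(|J|),\qquad \mathsf c=O(|J|^2).
\end{equation}

\subsection{Exact solutions}
By \eqref{ladder}, for a function $c(\xi,z)$ and $k\ge1$ we have, outside $\Sigma$,
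\[
|y|^{-a}\La(cW_k)=(\Hh c)W_k-(2c_z+\mathsf hc)W_{k-1}.
\]
Given functions $b_1(\xi),\dots,b_N(\xi)$, we set $b_k=0$ for $k>N$ and $c_0=0$, and define
\begin{equation}\label{series}
2\p_zc_k+\mathsf hc_k=\Hh c_{k-1},\quad c_k(\xi,0)=b_k(\xi),\qquad v=\sum_{k\ge1}c_k(\xi,z)W_k(z,y).
\end{equation}

\begin{prop}\label{P:exact}
Let $g,b_1,\dots,b_N\in\Gg$ near $\xi=0$, with $g(0)=0$ and $b_1(0)>0$. Near the origin, the series \eqref{series} converges to a solution with zero obstacle. Its coincidence set is $\{x_n\le g\}$, and all its free boundary points are regular.
\end{prop}

\begin{proof}
For a power series $M(\zeta)$ with nonnegative coefficients, write $f\ll M$ if
\[
|D^\alpha\p_z^jf(\xi,0)|\le M^{(|\alpha|+j)}(0)
\]
for all $\alpha,j$ and all $\xi$ in a fixed neighborhood of $0$. By \eqref{binom} this relation is compatible with products, hence with analytic compositions. If $f\ll M$, then a derivative of $f$ of order $i$ is $\ll M^{(i)}$, and $\int_0^zf\ll\int_0^\zeta M$.

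Let $I=\frac12\int_0^z\mathsf h$. There are $K,R>0$ such that the coefficients of $\Hh$, the $b_k$ and $e^{\pm I}$ are all $\ll K(1-\zeta/2R)^{-1}$. For $M_k=(1-\zeta/R)^{-k}$, $k\ge1$, we have coefficientwise
\begin{gather*}
(1-\zeta/2R)^{-1}M_k\le2M_k,\qquad M_k\le M_{k+1},\\
M_k'=\tfrac kRM_{k+1},\qquad \textstyle\int_0^\zeta M_{k+1}\le\tfrac RkM_k .
\end{gather*}
Since $c_k=e^{-I}\big(b_k+\frac12\int_0^ze^I\Hh c_{k-1}\big)$, induction gives $c_k\ll C^kk!\,M_k$. Thus, for $|z|\le R/2$, each fixed derivative of $c_k$ is $O(C_1^kk!)$, with $C_1$ independent of the derivative.

By the bound on $W_k/W_0$, the series converges for small $r$ and may be differentiated term by term outside $\Sigma$. So $\La v=0$ there. Moreover
\[
v=W_0(z,y)\,q(\xi,z,r),\qquad q\text{ smooth},\qquad q=\frac{b_1(\xi)}{1-s^2}(z-sr)+O(r^2).
\]
Hence $v$ has finite energy, and on $\{y=0\}$ it is comparable to $z_+^{1+s}$. For $z<0$ we have $\p_y^av=2s(2|z|)^{-s}q<0$. A cutoff in $r$ shows that $\La v$ has no mass on $\{r=0\}$. Therefore $\La v=-2\p_y^av\,\delta_{\{y=0\}}\ge0$.
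\end{proof}

This proves Theorem~\ref{T3}(ii).

We now take polynomial data. Fix $N\ge1$, and let $\Pi$ be the space of $\pi=(\gamma,b_1,\dots,b_N)$, where $\gamma,b_k$ are polynomials in $\xi$ with $\deg\gamma\le N$ and $\deg b_k\le N-k$. Let $|\pi|$ be the sum of the absolute values of all coefficients. Denote by $v[\pi]$ the function \eqref{series} with $g=\gamma$. For $\pi_*=(0,1,0,\dots,0)$ we have $v[\pi_*]=W_1(x_n,y)$.

The family is invariant under translations in $(x,t)$ and under scaling:
\begin{equation}\label{scaling}
\rho^{-\kappa_0}v[\pi](\rho\,\cdot)=v[\pi^\rho],\qquad \gamma^\rho=\rho^{-1}\gamma(\rho\,\cdot),\quad b_k^\rho=\rho^{k-1}b_k(\rho\,\cdot).
\end{equation}
If $\gamma(0)=0$ and $\rho\le1$, then $|\pi^\rho-\pi_*|\le|\pi-\pi_*|$.

The proof of Proposition~\ref{P:exact} is uniform for $\pi$ near $\pi_*$, and it allows $\pi$ to be treated as a further variable of order one. The map $\pi\mapsto\pi^\rho$ is a linear isomorphism fixing $\pi_*$. Hence, for $\pi$ near $\pi_*$, the function $v[\pi]$ is a solution in all of $\Q_2$. By \eqref{ladder}, the map $\pi\mapsto v[\pi]\in L^\infty(\Q_2)$ is $C^1$. Its differential at $\pi_*$ is
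\begin{equation}\label{diff}
\dot v[\dot\pi]=-\dot\gamma\,W_0+\sum_{k\ge1}\dot c_kW_k,\qquad \dot c_k|_{x_n=0}=\dot b_k .
\end{equation}
This linear map is injective. Indeed, if the first nonzero entry of $(-\dot\gamma,\dot b_1,\dots,\dot b_N)$ is the $k$-th, counting from zero, then $\dot v$ equals that entry times $W_k$, up to $O(r^{s+k+1})$.

\subsection{Free boundaries of finite smoothness}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Let $N=\lfloor\ell-s\rfloor$. After rescaling, $g$ has $\Cc^{\ell-s}$ norm at most $\ve$ in a large cylinder, with $\ve$ as small as we wish. In particular its parabolic Lipschitz constant is $O(\ve)$. Let $\Gamma$ be its graph.

Take a parabolic Whitney partition of unity $\{\eta_i\}$ for $\Q_1\setminus\Gamma$ in $\{y\ge0\}$, and extend it evenly. The support of $\eta_i$ is at distance $\rho_i$ from $\Gamma$, and its diameter is a small multiple of $\rho_i$. We choose $\eta_i$ independent of $y$ for $|y|\le c\rho_i$.

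Let $p_i\in\Gamma$ be a point nearest to this support. Choose a polynomial $\gamma_i$ of degree at most $N$ with $|g-\gamma_i|\le C\ve\rho_i^{\ell-s}$ within distance $10\rho_i$ of $p_i$. Let $v_i$ be the solution \eqref{series} with graph $\gamma_i$, $b_1=1$, and all other $b_k=0$. After centering at $p_i$ and rescaling by $4\rho_i$, its parameter is within $C\ve$ of $\pi_*$. So $v_i$ is defined in $\Q_{8\rho_i}(p_i)$.

If the supports of $\eta_i$ and $\eta_k$ meet, the rescaled parameters of $v_i$ and $v_k$ differ by $O(\rho_i^{\ell-\kappa_0})$. Hence $|v_i-v_k|\le C\rho_i^\ell$ in $\Q_{4\rho_i}(p_i)$. Near these supports $v_i$ and $v_k$ have the same coincidence set, so (A2) gives
\[
|D^\alpha(v_i-v_k)|\le C_\alpha\rho_i^{\ell-|\alpha|}.
\]
Where $|y|\ge c\rho_i$, the corresponding bounds also hold for $y$-derivatives.

Set $v=\sum\eta_iv_i$. It is continuous and has finite energy, and on $\{y=0\}$ it is comparable to $(x_n-g)_+^{\kappa_0}$. Moreover $\La v=|y|^aF+\mu$, where $\mu=-2\sum\eta_i\,\p_y^av_i\,\delta_{\{y=0\}}$ is nonnegative and supported in $\{y=0,\ x_n\le g\}$, and
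\[
F=\sum_k\eta_k\sum_i\big[\,|y|^{-a}\La,\ \eta_i\big](v_i-v_k).
\]
Multiply $F$ by a cutoff and group the terms with $\rho_k\approx2^{-j}$ into $F_j$. The $F_j$ satisfy the bounds in Lemma~\ref{L:pot}. Each is supported within $C2^{-j}$ of $\Gamma$, so that $\|F_j\|^2_{L^2(|y|^a)}\le C2^{-j(2\ell-2+a)}\le C2^{-j}$. Let $\Psi$ be the function given by that lemma. Near the origin, $U=v-\Psi$ is a solution with obstacle $\psi=-\Psi|_{y=0}\in\Cc^\ell$, and $U-\psi=v$ on $\{y=0\}$.
\end{proof}

The same device shows that Theorem~\ref{T1} fails for $\ell=\kappa_0$. Take $z=x_n$ and $v=W_1\log(1/r)$ near the origin. Then $\La v=3|y|^ar^{-2}W_1+\mu$, with $\mu\ge0$ supported on the slit. Lemma~\ref{L:pot} applies with $\ell=\kappa_0$. It yields a solution with $\psi\in\Cc^{\kappa_0}$ whose trace satisfies $U-\psi=c(x_n)_+^{\kappa_0}\log(1/|x_n|)\notin\Cc^{\kappa_0}$.

\section{Reduction to a linear problem and localized estimates}\label{S3}

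In this section $\ell>\kappa_0$ is fixed and $N=\lfloor\ell-s\rfloor$. Constants depend only on $n,a,\ell$.

\subsection{Comparison of solutions}

\begin{lemma}\label{L:comp}\hfill
\begin{enumerate}[\upshape(i)]
\item Let $U$ be a solution with obstacle $\psi$, and let $V$ be a continuous weak supersolution with $V\ge\psi$ on $\{y=0\}$. Then $(U-V)^+$ is a subsolution.
\item If $U_1,U_2$ are solutions with obstacles $\psi_1,\psi_2$ and $|\psi_1-\psi_2|\le\delta$, then $(|U_1-U_2|-\delta)^+$ is a subsolution.
\item A locally bounded sequence of solutions, whose obstacles tend to zero locally uniformly, has a subsequence converging locally uniformly to a solution with zero obstacle.
\end{enumerate}
\end{lemma}

\begin{proof}
The open set $\{U>V\}$ does not meet $\Lambda(U)$, so $\La(U-V)\le0$ in it. This gives (i). Applying (i) to $(U_1,U_2+\delta)$ and to $(U_2,U_1+\delta)$ gives (ii).

In (iii), a subsequence converges locally uniformly in $\{y\ne0\}$, hence in $L^2_{\rm loc}(|y|^a)$. By (ii) and (A1) it converges locally uniformly everywhere. Bounded supersolutions have locally bounded energy, so the weak relations pass to the limit.
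\end{proof}

\begin{lemma}\label{L:contact}
Let $v$ be a solution in $\Q_1$ with zero obstacle, with $v=0$ and $\p_y^av\le-1$ on $Q_1$. Let $U$ be a solution with $\|U-v\|_{L^\infty(\Q_1)}\le\ve$ and $|\psi|\le\delta\le\ve$. If $\ve$ is small enough, then
\[
|U-v|\le\delta+C\ve|y|^{2s}\quad\text{in }\Q_{1/4}.
\]
If in addition $\|\psi\|_{\Cc^{\kappa_0}(Q_1)}\le\ve$, then $U=\psi$ in $Q_{1/4}$.
\end{lemma}

\begin{proof}
Fix $(x_0,t_0)\in Q_{1/4}$. In the set $\{|x-x_0|,|y|<\frac14,\ t_0-\frac1{16}<t\le t_0\}$ consider
\[
\beta=|x-x_0|^2+t_0-t+\frac{2n+1}{2(1+a)}\big(|y|^{2s}-y^2\big)\ge0 .
\]
It solves $\La\beta=0$ for $y\neq0$, has constant $\p_y^a\beta$, and is at least $c>0$ on the parabolic boundary. For small $\ve$, the function $v+\delta+C\ve\beta$ is a supersolution lying above $\psi$. By Lemma~\ref{L:comp}(i) it lies above $U$. The maximum principle in $\{y>0\}$ gives $U\ge v-\delta-C\ve\beta$. Evaluating at $(x_0,y,t_0)$ proves the first claim.

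For the second, let $\Psi$ be the extension (A4) of a cutoff of $\psi$, so that $|\Psi|+|\p_y^a\Psi|\le C\ve$. The upper barrier $v+\Psi+C\ve\beta$ gives $U(x_0,0,t_0)\le\psi(x_0,t_0)$.
\end{proof}

\subsection{The linearized problem}
Call $w$ a \emph{flat solution} if it is bounded and even in $y$, solves $\La w=0$ outside $\{y=0,\ x_n\le0\}$, and vanishes continuously on $\{y=0,\ x_n<0\}$. Each $\dot v[\dot\pi]$ is a flat solution, being a uniform limit of difference quotients of the $v[\pi]$.

\begin{lemma}\label{L:lin}
Let $w$ be a flat solution in $\Q_1$ with $|w|\le1$. There is $\dot\pi\in\Pi$, with $|\dot\pi|\le C$, such that for $\rho\le1/2$ the $L^2(|y|^a)$-average of $w-\dot v[\dot\pi]$ over $\Q_\rho$ is at most $C\rho^{s+N+1}$.
\end{lemma}

\begin{proof}
With $z=x_n$, expand $w=\sum_kw_k(\xi,r)\Theta_k$. Then $\sum w_k^2\le C$, and
\begin{equation}\label{modes}
\Big(P-\p_r^2-\frac{1+a}r\p_r+\frac{\mu_k}{r^2}\Big)w_k=0\qquad\text{for }r>0 .
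\end{equation}
Since $2s+a=1$, the function $\phi_k=r^{-s-k}w_k$ satisfies $P\phi_k=\p_r^2\phi_k+\frac{2k+2}r\p_r\phi_k$. So it is caloric in $\R^{n-1}\times(\R^{2k+3}\setminus\{0\})$, and radial in the second factor. As $|\phi_k|\le Cr^{-s-k}$ and $s+k<2k+1$, the singularity at $r=0$ is removable. The derivatives of $\phi_k$ near the origin are then controlled by its $L^1$ norm.

For $k\le N$, let $q_k$ be the Taylor polynomial of $\phi_k$ of degree $N-k$. It is caloric and radial. Put $w_*=\sum_{k\le N}r^{s+k}q_k\Theta_k$. The first $N+1$ modes of $w-w_*$ are $O(\rho^{s+N+1})$ in $\Q_\rho$.

For the remaining modes let $S=(\sum_{k=N+1}^Mw_k^2)^{1/2}$. By convexity of the norm and $\mu_k\ge\mu_{N+1}$, the function $S$ is a subsolution of \eqref{modes} with $k=N+1$. Thus $r^{-s-N-1}S$ is locally bounded and subcaloric in $\R^{n-1}\times\R^{2N+5}$, and its $L^1$ norm is bounded independently of $M$. Hence $S\le Cr^{s+N+1}$ near the origin, uniformly in $M$.

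It remains to show that $w_*=\dot v[\dot\pi]$ for some $\dot\pi$. Let $\mathcal T$ be the space of all sums $\sum_{k\le N}r^{s+k}q_k\Theta_k$ with $q_k$ a radial caloric polynomial of degree at most $N-k$. Each $q_k$ is determined by $q_k|_{r=0}$, so $\dim\mathcal T\le\dim\Pi$. By \eqref{scaling}, each $\dot v[\dot\pi]$ is a sum of homogeneous flat solutions of degrees $s+j$, $0\le j\le N$. For such a solution $\phi_k$ is smooth and homogeneous of degree $j-k$, so it belongs to $\mathcal T$. The map \eqref{diff} is injective, hence onto $\mathcal T$.
\end{proof}

\subsection{Improvement of flatness}

\begin{lemma}\label{L:flat}
There are $\theta\in(0,1/8)$ and $\eta,\ve_0,C>0$ with the following property. Let $U$ be a solution in $\Q_1$, and suppose that
\[
|\pi-\pi_*|\le\ve_0,\qquad \|U-v[\pi]\|_{L^\infty(\Q_1)}\le\ve\le\ve_0,\qquad |\psi|\le\eta\ve .
\]
Then there is $\tilde\pi$ with $|\tilde\pi-\pi|\le C\ve$ and $\|U-v[\tilde\pi]\|_{L^\infty(\Q_{2\theta})}\le\frac12\theta^\ell\ve$.
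\end{lemma}

\begin{proof}
Take $C$ from Lemma~\ref{L:lin}; $\theta$ is fixed below. If the claim fails, there are counterexamples $U_j,\psi_j,\pi_j,\ve_j$ with $\pi_j\to\pi_*$, $\ve_j\to0$ and $\|\psi_j\|_\infty=o(\ve_j)$. Let $w_j=(U_j-v[\pi_j])/\ve_j$.

Both $U_j$ and $v[\pi_j]$ tend uniformly to $W_1$. So on any compact set disjoint from $\{y=0,\ x_n\le0\}$ we have $\La w_j=0$ for large $j$. Near any point of $\{y=0,\ x_n<0\}$, a rescaling of Lemma~\ref{L:contact} gives $|w_j|\le o(1)+C|y|^{2s}$, with $C$ depending on the point. Hence a subsequence converges boundedly and almost everywhere to a flat solution $w$.

Let $\dot\pi$ be given by Lemma~\ref{L:lin}, and put $\tilde\pi_j=\pi_j+\ve_j\dot\pi$. Since $\pi\mapsto v[\pi]$ is $C^1$, the functions $(U_j-v[\tilde\pi_j])/\ve_j$ converge to $w-\dot v[\dot\pi]$ in $L^2(|y|^a)$. By Lemma~\ref{L:comp}(ii) and (A1),
\[
\limsup_{j\to\infty}\ve_j^{-1}\|U_j-v[\tilde\pi_j]\|_{L^\infty(\Q_{2\theta})}\le C'\theta^{s+N+1},
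\]
where $C'$ depends only on $n,a,\ell$. As $s+N+1>\ell$, we can fix $\theta$ so that the right side is less than $\theta^\ell/2$. This is a contradiction.
\end{proof}

From now on, $A_p(x)$ is the first order Taylor polynomial of $\psi$ at $p$.

\begin{prop}\label{P:eps}
There are $\ve_1,\eta_1\in(0,1)$ with the following property. Let $U$ be a solution in $\Q_1$, and suppose that
\[
|\pi-\pi_*|\le\ve_1,\qquad\|U-v[\pi]\|_{L^\infty(\Q_1)}\le\ve\le\ve_1,\qquad\|\psi\|_{\Cc^\ell(Q_1)}\le\eta_1\ve .
\]
\begin{enumerate}[\upshape(i)]
\item In $Q_{1/16}$ we have $\Lambda(U)=\{x_n\le g\}$, where $g\in\Cc^{\ell-s}$ and $|g-\gamma|\le C\ve$.
\item For $p\in\Gamma(U)\cap Q_{1/16}$ and $\rho<1/16$,
\[
(U-\psi)(p+\rho e_n)\ge c\rho^{\kappa_0},\qquad\|U-A_p\|_{L^\infty(\Q_\rho(p))}\le C\rho^{\kappa_0}.
\]
\item Suppose that $\psi=0$ and $\ell-s\notin\mathbb N$. For each such $p$ there is $\pi_p$, with $|\pi_p-\pi_*|\le C\ve_1$, such that
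\[
\|U(p+\cdot)-v[\pi_p]\|_{L^\infty(\Q_\rho)}\le C\rho^\ell .
\]
The first entry of $\pi_p$ is the Taylor polynomial of $g$, in coordinates centered at $p$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: Iteration.} Fix $\xi_0\in Q'_{1/16}$, and set $\rho_j=\theta^j/2$ and $\delta_j=4\ve\theta^{j(\ell-\kappa_0)}$. We construct points $p_j$ on the line in direction $e_n$ through $\xi_0$, starting with $p_0$ on the graph of $\gamma$.

Given $p_j$, let $q_j$ be a best approximation of $\psi$ in $Q_{\rho_j}(p_j)$ by polynomials of degree at most $\ell$, except that $q_0=0$. Let $\tilde q_j$ be its extension (A3). Then
\[
U_j=\rho_j^{-\kappa_0}(U-\tilde q_j)(p_j+\rho_j\,\cdot)
\]
is a solution in $\Q_1$, and its obstacle has $\Cc^\ell$ norm at most $C\eta_1\delta_j$. We claim that there are parameters $\pi_j$, with first entries $\gamma_j$, such that
\begin{equation}\label{iter}
\gamma_j(0)=0,\qquad\|U_j-v[\pi_j]\|_{L^\infty(\Q_1)}\le\delta_j,\qquad|\pi_j-\pi_*|\le C\ve_1+C\sum_{i<j}\delta_i .
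\end{equation}
For $j=0$, translate and rescale $\pi$. Assume \eqref{iter} for $j$. If $\ve_1,\eta_1$ are small, Lemma~\ref{L:flat} applies and gives $\tilde\pi$, whose first entry satisfies $|\tilde\gamma(0)|\le C\delta_j\le\theta$. Let $p_{j+1}=p_j+\rho_j\tilde\gamma(0)e_n$. To obtain $\pi_{j+1}$, subtract $\tilde\gamma(0)$ from $\tilde\gamma$ and rescale by $\theta$.

In $\Q_{\rho_{j+1}}(p_{j+1})$ we have $|\tilde q_{j+1}-\tilde q_j|\le C\eta_1\ve\rho_j^\ell$. Therefore
\[
\|U_{j+1}-v[\pi_{j+1}]\|_{L^\infty(\Q_1)}\le\theta^{-\kappa_0}\big(\tfrac12\theta^\ell+C\eta_1\big)\delta_j\le\delta_{j+1}.
\]
Also $|\pi_{j+1}-\pi_*|\le|\pi_j-\pi_*|+C\delta_j$, by the remark after \eqref{scaling}. This proves \eqref{iter}.

The $p_j$ converge to a point $p$, with $|p-p_j|\le C\delta_j\rho_j$. Define $g(\xi_0)$ as the $x_n$-coordinate of $p$. Then $|g(\xi_0)-\gamma(\xi_0)|\le C\ve$.

\emph{Step 2: The coincidence set.} Let $\theta\rho_j/4\le\rho\le\rho_j/4$. In the coordinates of $U_j$, the points $p\pm\rho e_n$ become $\pm\sigma_\pm e_n$ with $\theta/5\le\sigma_\pm\le1/3$. At $\sigma_+e_n$ we have $v[\pi_j]\ge c$, so $(U-\psi)(p+\rho e_n)\ge c\rho^{\kappa_0}$ if $\ve_1$ is small. In a cylinder of radius $\theta/20$ about $-\sigma_-e_n$, the function $v[\pi_j]$ vanishes on $\{y=0\}$ and has $\p_y^av[\pi_j]\le-c$. By Lemma~\ref{L:contact}, $U=\psi$ at $p-\rho e_n$. Since $\xi_0$ was arbitrary, $\Lambda(U)=\{x_n\le g\}$ in $Q_{1/16}$.

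\emph{Step 3: Regularity.} Each $U_j$ satisfies the hypotheses of the proposition with $\ve$ replaced by $\delta_j$, and $\ve_1,\eta_1$ replaced by fixed multiples. After decreasing $\ve_1,\eta_1$ we may apply Steps 1 and 2 to $U_j$. Scaling back, $g$ differs from a polynomial of degree at most $N$ by at most $C\delta_j\rho_j=C\ve\rho_j^{\ell-s}$ in $Q'_{\rho_j/16}(\xi_0)$. Thus $g\in\Cc^{\ell-s}$, which proves (i).

The upper bound in (ii) follows from \eqref{iter}, because $q_j-A_p$, and hence $\tilde q_j-A_p$, is $O(\rho_j^{\kappa_0})$ in $\Q_{\rho_j}(p_j)$.

For (iii), rewrite each $\pi_j$ at the original scale, centered at $p$. Assign weight $i$ to a coefficient of degree $i$ in $\gamma$, or of degree $i-k$ in $b_k$. From step $j$ to step $j+1$, such a coefficient changes by at most $C\ve\rho_j^{\ell-s-i}$. Since $i\le N<\ell-s$, the parameters converge to some $\pi_p$, and $|(\pi_p)^{\rho_j}-\pi_j|\le C\delta_j$. Now (iii) follows from \eqref{iter}, the Lipschitz dependence of $v[\pi]$ on $\pi$, and the approximation of $g$ just obtained.
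\end{proof}

\section{Regular free boundary points}\label{S4}

\subsection{Results from the elliptic theory}
We use the following facts about time-independent solutions $v$ with zero obstacle; see \cite{CSS}, and also \cite[Section~4]{BDGP}.
\begin{enumerate}[(a)]
\item The function $y^av_y$ is H\"older continuous up to $\{y=0\}$, with local estimates in terms of $\|v\|_{L^2(|y|^a)}$.
\item Almgren's frequency $\rho\int_{|X|<\rho}|\nabla v|^2|y|^a/\int_{|X|=\rho}v^2|y|^a$ is nondecreasing, and it is constant only if $v$ is homogeneous. Normalized blow-ups, and blow-downs if $v$ has polynomial growth, are nonzero homogeneous solutions. Their degrees are the limits of the frequency at $0$ and at $\infty$.
\item The nonzero homogeneous solutions of degree in $(0,2)$ are the positive multiples of $-|y|^{2s}$ and of $W_1(x\cdot e,y)$, $|e|=1$.
\end{enumerate}

\begin{lemma}\label{L:liou}
Let $v\not\equiv0$ be a solution in $\R^{n+1}\times\R$ with zero obstacle. Suppose that $v(0)=0$ and $\|v\|_{L^\infty(\Q_R)}\le CR^\kappa$ for $R\ge1$, where $\kappa<2$. Then $v$ is independent of $t$. Moreover, either $\p_y^av(0)<0$, or $v=cW_1(x\cdot e,y)$ with $c>0$ and $|e|=1$.
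\end{lemma}

\begin{proof}
Fix $h\in(0,1)$. By Lemma~\ref{L:comp}(ii), $w=|v(\cdot,\cdot+h)-v|$ is a subsolution. Let $m(R)=\sup_{\Q_R}w$, for $R\ge1$. In $\Q_{2R}\cap\{|y|>\mu R\}$, interior estimates for $v_t$ give $w\le C_\mu R^{\kappa-2}$. So (A1) yields
\[
m(R)\le C\mu^{(1+a)/2}\,m(2R)+C_\mu R^{\kappa-2}.
\]
Choose $\mu$ so that the first coefficient is $1/8$, and iterate. Since $m(R)\le CR^\kappa$, we get $m(R)\le CR^{\kappa-2}$. As $m$ is nondecreasing, $w\equiv0$.

Suppose that $\p_y^av(0)=0$. By (a), a blow-up at $0$ also has $\p_y^av(0)=0$ and $v(0)=0$. Its degree is at most $\kappa$, so it equals $\kappa_0$ by (c). A blow-down has degree in $[\kappa_0,\kappa]$, which again must be $\kappa_0$. Thus the frequency is constant, and (b), (c) finish the proof.
\end{proof}

\subsection{Regularity of the solution and of the regular set}
Let $U$ be as in Theorem~\ref{T1}, normalized so that the sum of the two norms on the right side is $1$. By Lemma~\ref{L:comp}(ii) with $U_2=0$, and by (A1), $|U|\le C$ in $\Q_{7/8}$. Fix $\kappa_0<\kappa<\ell_0<\min\{\ell,2\}$. For $p\in\Gamma(U)\cap Q_{3/4}$ and $\rho\le1/8$ set
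\[
m_p(\rho)=\|U-A_p\|_{L^\infty(\Q_\rho(p))}.
\]
Note that $|\psi-A_p|\le C\rho^{\ell_0}$ in $Q_\rho(p)$.

\begin{lemma}\label{L:dich}
For every $\ve>0$ there is $K=K(n,a,\ell,\ve)$ such that one of the following holds at each such $p$.
\begin{enumerate}[\upshape(i)]
\item $m_p(\rho)\le K\rho^\kappa$ for all $\rho\le1/8$.
\item There is $\rho_*$ with $m_p(\rho_*)=K\rho_*^\kappa$ and $m_p(\rho)\le K\rho^\kappa$ for $\rho_*\le\rho\le1/8$. After a rotation in $x$, the solution
\[
\tilde U=\frac{\|W_1\|_{L^\infty(\Q_1)}}{m_p(\rho_*)}\,(U-A_p)(p+\rho_*\,\cdot)
\]
satisfies $\|\tilde U-W_1\|_{L^\infty(\Q_1)}\le\ve$, and its obstacle has $\Cc^\ell(Q_1)$ norm at most $\ve$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $K$ is large and (i) fails. Let $\rho_*$ be the largest radius with $m_p(\rho_*)=K\rho_*^\kappa$. Since $m_p\le C$, we have $\rho_*\to0$ uniformly as $K\to\infty$. Also $|\tilde U|\le CR^\kappa$ in $\Q_R$ for $1\le R\le1/(8\rho_*)$. On each fixed cylinder, the obstacle of $\tilde U$ has $\Cc^\ell$ norm $O(\rho_*^{\ell_0-\kappa}/K)$.

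If the lemma were false, Lemma~\ref{L:comp}(iii) would give a sequence of such $\tilde U$, with $K\to\infty$, converging locally uniformly to a function $v$ as in Lemma~\ref{L:liou}. This limit would have $\|v\|_{L^\infty(\Q_1)}=\|W_1\|_{L^\infty(\Q_1)}$ without being a rotation of $W_1$. Hence $\p_y^av(0)<0$. By (a) and Lemma~\ref{L:contact}, the origin would then be interior to $\Lambda(\tilde U)$ far along the sequence. This contradicts $p\in\Gamma(U)$.
\end{proof}

We apply this lemma with $\ve=\eta_1\ve_1$. In case (ii), Proposition~\ref{P:eps} then applies to $\tilde U$ with $\pi=\pi_*$.

\begin{proof}[Proof of Theorem~\ref{T2}(i)]
After a translation and a dilation, a given regular point is the origin. Since $\kappa>\kappa_0$, case (i) of Lemma~\ref{L:dich} does not hold there. So Proposition~\ref{P:eps}(i) shows that $\Gamma(U)$ is a $\Cc^{\ell-s}$ graph near this point. By Proposition~\ref{P:eps}(ii), all points of this graph are regular.
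\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
In case (ii) of Lemma~\ref{L:dich}, Proposition~\ref{P:eps}(ii) gives $m_p(\rho)\le CK\rho_*^{\kappa-\kappa_0}\rho^{\kappa_0}$ for $\rho\le\rho_*$. Hence, in both cases,
\begin{equation}\label{growth}
m_p(\rho)\le C\rho^{\kappa_0}\qquad\text{for }p\in\Gamma(U)\cap Q_{3/4},\ \rho\le1/8 .
\end{equation}
Let $q\in Q_{5/8}$, and let $d$ be the supremum of the radii $\rho\le1/64$ with $Q_\rho(q)\cap\Gamma(U)=\emptyset$, or $d=0$ if there are none. If $d<1/64$, let $A=A_p$ for a point $p\in\Gamma(U)$ nearest to $q$. Otherwise let $A=0$. By \eqref{growth}, $|U-A|\le C\rho^{\kappa_0}$ in $\Q_\rho(q)$ for $d/2\le\rho\le1/64$.

Now let $\rho<d/2$. Either $U=\psi$ in $Q_d(q)$, or $\La(U-A)=0$ in $\Q_d(q)$. In the second case, (A2) shows that $U$ differs from an affine function of $x$ by at most $Cd^{\kappa_0-2}\rho^2\le C\rho^{\kappa_0}$ in $Q_\rho(q)$. In the first case the same bound follows from the regularity of $\psi$. So the trace of $U$ is bounded in $\Cc^{\kappa_0}(Q_{5/8})$.

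Let $\Psi$ be the extension (A4) of a cutoff of this trace. Then $\Psi(\cdot,y,\cdot)$ is bounded in $\Cc^{\kappa_0}$ uniformly in $y$, and (A2) applies to $U-\Psi$. This proves the estimate. The example for $\ell=\kappa_0$ was given in Section~\ref{S2}.
\end{proof}

\section{Analyticity of the regular free boundary}\label{S5}

We prove Theorem~\ref{T3}(i). By (A3), we may subtract the extension of $\psi$ and assume that $\psi=0$. By Theorem~\ref{T2}, the regular set is $C^\infty$. We place the given regular point at the origin and rotate so that $g(0)=0$ and $\nabla g(0)=0$.

\subsection{The equation in normal coordinates}
Let $V(\xi,z,y)$ be the function $U$ written in the normal coordinates of $g$. We claim that near the origin, for some $b>0$,
\begin{equation}\label{conormal}
\begin{gathered}
|D^\alpha V|+r|D^\alpha V_z|\le C_\alpha r^{1+s}\quad\text{for all }\alpha,\\
|V-bW_1|+r|V_z-bW_0|\le Cr^{2+s}\quad\text{at }\xi=0 .
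\end{gathered}
\end{equation}
Here and below, $D^\alpha$ acts on $\xi$.

To see this, fix $\alpha$ and choose $\ell$ much larger than $|\alpha|$, with $\ell-s\notin\mathbb N$. The first bound is invariant under rotations in $x$ and smooth reparametrizations of the free boundary. By Lemma~\ref{L:dich} and a finite covering, we may therefore assume that Proposition~\ref{P:eps}(iii) applies.

Given $(\xi_0,z,y)$, let $p$ be the free boundary point with coordinate $\xi_0$, and let $v_p=v[\pi_p](\cdot-p)$. In a cylinder of radius $cr$ about the given point, $U$ and $v_p$ have the same coincidence set. By (A2), the $(x,t)$-derivatives of $U-v_p$ of order $k$ are $O(r^{\ell-k})$ there. The free boundaries of $U$ and $v_p$ have the same Taylor polynomial of degree $N$ at $p$. Hence the derivatives of $v_p$ in \eqref{conormal}, taken at $\xi_0$, are the same in the two systems of normal coordinates. In its own system $v_p=\sum c_kW_k$, for which \eqref{conormal} is clear. This proves the claim.

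Divide $U$ by $b$, rescale by a small factor $\rho$ as in \eqref{scaling}, and put $w=V-W_1$. By \eqref{conormal}, for $\xi\in Q'_2$ and $r\le2$,
\begin{equation}\label{small}
|D^\alpha g|+r^{-1-s}|D^\alpha w|+r^{-s}|D^\alpha w_z|\le C_\alpha\rho\qquad\text{for all }\alpha .
\end{equation}
By \eqref{normal}, outside $\Sigma$ we have
\begin{equation}\label{eqw}
(P-L)w-(Pg)W_0=\mathcal F,
\end{equation}
where
\begin{equation}\label{F}
\mathcal F=\mathsf a^{ij}w_{ij}+\mathsf b^iw_i+(Pg+\mathsf c)w_z+\mathsf cW_0+z\sum_{|\beta|=3}\mathsf e^{i\beta}(D^\beta g)w_i .
\end{equation}
By \eqref{orders}, $\mathcal F$ is at least quadratic in $(w,g)$.

For each $\xi$, the function $D^\alpha w(\xi,\cdot)$ vanishes on $\Sigma$ and satisfies $LD^\alpha w=O(r^s)$. By Caccioppoli's inequality on dyadic annuli, it has finite energy up to $r=0$.

\subsection{An estimate at a fixed frequency}
Let $\|\cdot\|_R$ be the norm of $L^2(\{r<R\},|y|^adzdy)$. Note that $\|W_0\|_R=cR^{3/2}$. For $\la\ne0$ with $|\arg\la|\le\pi/4$, define
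\[
\|F\|_{Y_\la}=\sup_{R>0}\frac{R^{-3/2}\|F\|_R}{(R+|\la|^{-1})^2},\qquad
\|u\|_{Z_\la}=\sup_{R>0}\frac{R^{-3/2}\|u\|_R}{R\,(R+|\la|^{-1})}.
\]

\begin{lemma}\label{L:freq}
Let $u\in W^{1,2}(\R^2,|y|^a)$ be complex valued, even in $y$ and compactly supported. Assume that $u=0$ on $\Sigma$ and $u=O(r^{1+s})$. If $h\in\mathbb C$ and
\[
(\la^2-L)u=\la^2hW_0+F\qquad\text{outside }\Sigma,
\]
then
\[
|\la|^4|h|+|\la|^2\|u\|_{Z_\la}+|\la|\,\|\nabla u\|_{Y_\la}\le C(a)\|F\|_{Y_\la}.
\]
\end{lemma}

\begin{proof}
The inequality is invariant under the scaling $u\mapsto|\la|^su(\cdot/|\la|)$. So we may assume that $|\la|=1$ and $\|F\|_{Y_\la}=1$. Put $f=\la^2hW_0+F$.

\emph{Step 1: The bound for $h$.} Let $u_0(r)$, $F_0(r)$ and $c_0r^s$ be the $\Theta_0$-components of $u$, $F$ and $W_0$. The function $\mathfrak u=r^{1-s}u_0$ satisfies
\[
\la^2\mathfrak u-\mathfrak u''=c_0\la^2h\,r+r^{1-s}F_0 .
\]
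Since $\mathfrak u=O(r^2)$, we have $\mathfrak u(0)=\mathfrak u'(0)=0$. Multiplying by $e^{-\la r}$ and integrating gives
\[
c_0h=-\int_0^\infty r^{1-s}F_0\,e^{-\la r}\,dr .
\]
By Cauchy--Schwarz, $\int_{R/2}^Rr^{1-s}|F_0|\,dr\le R^{1/2}\|F\|_R\le R^2(1+R)^2$. Summing over dyadic $R$ yields $|h|\le C$. Hence $\|f\|_{Y_\la}\le C$.

\emph{Step 2: Large scales.} Let $R\ge1$ and $\omega=e^{-\delta r/R}$, with $\delta$ a small absolute constant. Test the equation with $\omega^2\bar u$. We have $|\nabla\omega|\le\delta\omega$, and $|\la^2A+B|\ge(A+B)/\sqrt2$ for $A,B\ge0$. In the norm of $L^2(\R^2,|y|^a)$ we obtain
\[
\|\omega u\|+\|\omega\nabla u\|\le C\|\omega f\|\le CR^{7/2}.
\]
This is the required bound for $R\ge1$.

\emph{Step 3: Small scales.} Since $\mu_0>0$, functions vanishing on $\Sigma$ satisfy $\|u\|_R\le CR\|\nabla u\|_R$. So $\|Lu\|_R=\|\la^2u-f\|_R\le CR$ for $R\le1$. Let $u^R$ solve $Lu^R=0$ in $\{r<R\}\setminus\Sigma$, with the boundary values of $u$. Then $\|\nabla(u-u^R)\|_R\le CR^2$.

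The function $u^R$ is a series in the $W_k$. Their gradients are orthogonal on every disc centered at $0$, and $\|\nabla W_k\|_R$ is proportional to $R^{k+1/2}$. Hence the quantity
\[
e(R)=\min_{\beta_0,\beta_1}\|\nabla(u-\beta_0W_0-\beta_1W_1)\|_R
\]
satisfies $e(\sigma R)\le\sigma^{5/2}e(R)+CR^2$ for $0<\sigma<1$. Iterating gives $e(R)\le CR^2$. The minimizers therefore obey
\[
|\beta_0(R)-\beta_0(R/2)|\le CR^{3/2},\qquad|\beta_1(R)-\beta_1(R/2)|\le CR^{1/2}.
\]
An integration by parts shows that $\beta_0(R)=R^{-s}u_0(R)/c_0$, which tends to $0$ with $R$. Thus $|\beta_0(R)|\le CR^{3/2}$ and $|\beta_1(R)|\le C$. It follows that $\|\nabla u\|_R\le CR^{3/2}$ and $\|u\|_R\le CR^{5/2}$.
\end{proof}

\subsection{Function spaces}
Let $\zeta=(\zeta',\tau)$ be the Fourier variable dual to $\xi$. Normalize the transform so that products become convolutions. Let $\la=\la(\zeta)=(1+i\tau+|\zeta'|^2)^{1/2}$, so that $\la^2$ is the symbol of $1+P$. For functions $h(\xi)$ and $F(\xi,z,y)$ define
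\[
|h|_k=\int|\la|^k|\hat h|\,d\zeta,\qquad\|F\|_\Y=\int\|\hat F(\zeta)\|_{Y_\la}\,d\zeta,\qquad\|F\|_\Z=\int\|\hat F(\zeta)\|_{Z_\la}\,d\zeta .
\]
For $k=2,4$, the norm $|h|_k$ is comparable to $\sum_{|\beta|\le k}|D^\beta h|_0$. Also $\sup|h|\le|h|_0$ and $\|F\|_\Y\le\|F\|_\Z$. Bounded functions of $(z,y)$ are multipliers of $\Y$ and $\Z$.

Since $|\la(\zeta_1+\zeta_2)|\le C|\la(\zeta_1)||\la(\zeta_2)|$, we have
\[
R+|\la(\zeta_2)|^{-1}\le C|\la(\zeta_1)|\big(R+|\la(\zeta_1+\zeta_2)|^{-1}\big).
\]
Young's inequality then gives
\begin{equation}\label{prod}
\begin{gathered}
|h\tilde h|_k\le C|h|_k|\tilde h|_k,\qquad \|hW_0\|_\Y\le C|h|_2,\\
\|hF\|_\Y\le C|h|_2\|F\|_\Y,\qquad\|hF\|_\Z\le C|h|_2\|F\|_\Z .
\end{gathered}
\end{equation}
If $F$ is supported in $\{r\le2\}$, then $R^{-3/2}\|z\hat F\|_R\le CR^2\|\hat F\|_{Z_\la}$. Therefore
\begin{equation}\label{prodz}
\|zhF\|_\Y\le C|h|_0\|F\|_\Z .
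\end{equation}
This last inequality will handle the third derivatives of $g$ in \eqref{F}.

\subsection{Estimates for all tangential derivatives}
Fix $\vf\in C_c^\infty(Q'_1)$ equal to $1$ near the origin. Fix a smooth function $\chi(r)$ with $0\le\chi\le1$, equal to $1$ for $r\le1/2$ and supported in $\{r<1\}$. Put $\phi=\vf\chi$.

We multiply $g$ and $w$ by fixed cutoffs equal to $1$ on $Q'_1$ and on $Q'_1\times\{r\le1\}$, so that they are supported where \eqref{small} holds. We define $\mathcal F$ by \eqref{F} with these functions, and with $W_0$ cut off to $\{r\le2\}$. Then \eqref{eqw} still holds near the support of $\phi$. Set
\begin{align*}
E_m&=\max_{|\alpha|\le m+4}|\vf^mD^\alpha g|_0+\max_{|\alpha|\le m+2}\|\phi^mD^\alpha w\|_\Z+\max_{|\alpha|\le m}\|\phi^mD^\alpha w_z\|_\Y,\\
\mathcal F_m&=\max_{|\alpha|=m}\|\phi^mD^\alpha\mathcal F\|_\Y .
\end{align*}
By \eqref{small}, all these quantities are finite, and $E_m\le C\rho$ for $m\le3$. The constants below do not depend on $m$ or $\rho$.

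\begin{lemma}\label{L:rec}
For $m\ge4$, we have $E_m\le C\mathcal F_m+C\mathcal R_m$, where $\mathcal R_m=\sum_{i=1}^4m^iE_{m-i}$.
\end{lemma}

\begin{proof}
For $|\beta|\le4$, the Leibniz rule gives
\begin{equation}\label{comm}
[D^\beta,\vf^m]=\sum_{i=1}^{|\beta|}m(m-1)\cdots(m-i+1)\,\vf^{m-i}\sum_{|\beta'|\le|\beta|-i}\vf_{\beta,i,\beta'}D^{\beta'},
\end{equation}
with functions $\vf_{\beta,i,\beta'}\in C_c^\infty$ independent of $m$.

For $|\alpha|=m$, let $w_\alpha=\phi^mD^\alpha w$ and $h_\alpha=\vf^mD^\alpha g$, and put
\[
\mathcal G_\alpha=(1+P-L)w_\alpha-\big((1+P)h_\alpha\big)W_0 .
\]
Apply Lemma~\ref{L:freq} at each frequency and integrate:
\[
|h_\alpha|_4+\sum_{|\beta|\le2}\|D^\beta w_\alpha\|_\Z+\|\p_zw_\alpha\|_\Y\le C\|\mathcal G_\alpha\|_\Y .
\]
Every multi-index of order $m+2$ or $m+4$ is a sum $\alpha+\beta$ with $|\alpha|=m$, because one can always remove either one time derivative or two space derivatives. The terms of $E_m$ that are not of top order are at most $CE_{m-1}$, and so is $\|\vf^m\chi^{m-1}\chi_zD^\alpha w\|_\Y$. Together with \eqref{comm}, this gives
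\begin{equation}\label{EG}
E_m\le C\max_{|\alpha|=m}\|\mathcal G_\alpha\|_\Y+C\mathcal R_m .
\end{equation}

By \eqref{eqw},
\begin{align*}
\mathcal G_\alpha={}&\phi^mD^\alpha\mathcal F+w_\alpha-h_\alpha W_0+\chi^m[P,\vf^m]D^\alpha w-\big([P,\vf^m]D^\alpha g\big)W_0\\
&-(\vf^mD^\alpha Pg)(1-\chi^m)W_0-[L,\chi^m](\vf^mD^\alpha w).
\end{align*}
By \eqref{prod} and \eqref{comm}, the first line has $\Y$ norm at most $\mathcal F_m+C\mathcal R_m$. The function $(1-\chi^m)W_0$ vanishes for $r\le1/2$, so its $Y_\la$ norm is bounded uniformly in $\la$ and $m$. Hence the next term is at most $C|\vf^mD^\alpha Pg|_0\le CE_{m-2}$.

For the last term, let $u$ be the Fourier transform of $\vf^mD^\alpha w$ at a fixed frequency, and let $\|\cdot\|$ be the norm of $L^2(\R^2,|y|^a)$. Since $[L,\chi^m]u$ is supported in $\{1/2\le r\le1\}$,
\[
\|[L,\chi^m]u\|_{Y_\la}\le Cm\|\chi^{m-1}\nabla u\|+Cm^2\|\chi^{m-2}u\| .
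\]
An integration by parts gives
\[
\|\chi^{m-1}\nabla u\|^2\le2\|\chi^{m-2}u\|\,\|\chi^mLu\|+Cm^2\|\chi^{m-2}u\|^2 .
\]
For functions supported in $\{r\le1\}$ we have $\|\cdot\|\le4\|\cdot\|_{Y_\la}$. So, for every $\delta>0$,
\[
\|[L,\chi^m](\vf^mD^\alpha w)\|_\Y\le\delta\|\phi^mD^\alpha Lw\|_\Y+C_\delta m^2E_{m-2}.
\]
By \eqref{eqw}, \eqref{prod} and \eqref{comm}, $\|\phi^mD^\alpha Lw\|_\Y\le C(E_m+\mathcal F_m+\mathcal R_m)$. We insert these bounds in \eqref{EG} and take $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(i)]
For an integer $M\ge4$ and $0\le\ve\le1$, set
\[
S(\ve)=\sum_{m=0}^M\frac{\ve^m}{m!}E_m,\qquad
[h]_k=\sum_{m=0}^M\frac{\ve^m}{m!}\max_{|\alpha|=m}|\vf^mD^\alpha h|_k .
\]
Define $[F]_\Y$ and $[F]_\Z$ in the same way as $[h]_k$, with $\phi$ in place of $\vf$. By the Leibniz rule and \eqref{binom}, the product estimates \eqref{prod} and \eqref{prodz} hold for these bracket norms, with constants independent of $M$ and $\ve$. The definition of $E_m$ and \eqref{comm} give
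\[
[J]_2+\sum_{|\beta|=3}[D^\beta g]_0+[\nabla_{\xi'}^2w]_\Y+[\nabla_{\xi'}w]_\Z+[w_z]_\Y\le CS .
\]

Expand $\mathsf a,\mathsf b,\mathsf c,\mathsf e$ in powers of $J$. The coefficients of degree $j$ are functions of $z$, bounded by $C^{j+1}$ for $|z|\le2$. By \eqref{orders} and \eqref{F}, there is $c>0$ such that
\[
[\mathcal F]_\Y\le CS^2\qquad\text{whenever }S\le c .
\]
Now multiply the inequality of Lemma~\ref{L:rec} by $\ve^m/m!$ and sum over $4\le m\le M$. Since $m^i/m!\le C/(m-i)!$ for $i\le4\le m$, we obtain
\[
S\le C_0(\rho+\ve S+S^2)\qquad\text{whenever }S\le c,
\]
and also $S(0)\le C_0\rho$. The constants $C_0\ge1$ and $c$ are independent of $M$, $\ve$ and $\rho$.

Let $\ve_*=1/(4C_0)$, and fix $\rho$ so small that $3C_0\rho\le\min\{c,1/(4C_0)\}$. If $\ve\le\ve_*$ and $S(\ve)\le3C_0\rho$, the last inequality gives $S(\ve)\le2C_0\rho$. Since $S$ is a continuous function of $\ve$, it follows that $S(\ve_*)\le2C_0\rho$. This holds for every $M$. Hence, on the set where $\vf=1$,
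\[
|D^\alpha g|\le E_{|\alpha|}\le2C_0\rho\,(4C_0)^{|\alpha|}\,|\alpha|!\qquad\text{for all }\alpha .
\]
Thus $g\in\Gg$ near the origin.
\end{proof}

\appendix
\section{}

We list the properties of the linear equation used above.

\smallskip
\noindent(A1) A nonnegative weak subsolution of $\La$ in $\Q_{2\rho}(p)$ is bounded in $\Q_\rho(p)$ by $C(n,a)$ times its $L^2(|y|^a)$-average over $\Q_{2\rho}(p)$; see \cite{CSe}.

\smallskip
\noindent(A2) A bounded weak solution of $\La w=0$ in $\Q_{2\rho}(p)$ satisfies an interior H\"older estimate \cite{CSe}. Taking difference quotients in $(x,t)$, as in \cite[Appendix]{BDGP}, one obtains
\[
|D^\alpha w|\le C_\alpha\rho^{-|\alpha|}\sup|w|\qquad\text{in }\Q_\rho(p).
\]
By odd reflection, this also covers solutions in $\{y>0\}$ that vanish on $\{y=0\}$.

\smallskip
\noindent(A3) If $\psi\in\Gg$, then
\[
\tilde\psi=\sum_{k\ge0}\frac{y^{2k}\,\Hh^k\psi}{\prod_{i=1}^k2i(2i-1+a)}
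\]
converges for small $|y|$, since $|\Hh^k\psi|\le C^{k+1}(2k)!$. It is a smooth even solution of $\La\tilde\psi=0$ with trace $\psi$. For polynomials the sum is finite, and the map $\psi\mapsto\tilde\psi$ commutes with dilations.

\smallskip
\noindent(A4) If $\psi\in\Cc^{\kappa_0}$ has compact support, the function
\[
\Psi(x,y,t)=c_s|y|^{2s}\int_0^\infty e^{-y^2/4\tau}\,\big(e^{\tau\Delta}\psi(\cdot,t-\tau)\big)(x)\,\frac{d\tau}{\tau^{1+s}}
\]
solves $\La\Psi=0$ for $y\ne0$ and has trace $\psi$; see \cite{NS,ST}. For each $y$ it is an average of translates of $\psi$. We have $|e^{\tau\Delta}\psi(\cdot,t-\tau)-\psi(\cdot,t)|\le C\|\psi\|_{\Cc^{\kappa_0}}\min\{1,\tau^{\kappa_0/2}\}$, and $\kappa_0>2s$. Hence $|y|^a|\Psi_y|\le C\|\psi\|_{\Cc^{\kappa_0}}$.

\begin{lemma}\label{L:pot}
Let $\ell\ge\kappa_0$, and let $F=\sum_{j\ge0}F_j$ converge in $L^2(|y|^adXdt)$. Suppose that each $F_j$ is even in $y$, is supported in $\Q_1\cap\{|y|\le C2^{-j}\}$, and satisfies $|D^\alpha F_j|\le C_\alpha2^{j(|\alpha|+2-\ell)}$ for all $\alpha$. Then $\La\Psi=|y|^aF$ has a continuous even weak solution in $\Q_1$ whose trace on $\{y=0\}$ is in $\Cc^\ell$.
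\end{lemma}

\begin{proof}
Let $T_\tau$ be the semigroup generated by $\Delta_x+\p_y^2+\frac ay\p_y$ on even functions. It is the product of the heat and Bessel semigroups, and it contracts $L^\infty$. At $y=0$ its kernel with respect to $|y|^adX$ is $c\,\tau^{-(n+1+a)/2}e^{-|X|^2/4\tau}$. The Bessel kernel is $O(\tau^{-(1+a)/2})$ whenever one of its arguments is $O(\sqrt\tau)$.

Let $\vartheta$ be a smooth cutoff equal to $1$ on $[0,2]$. Then
\[
\Psi(t)=\int_0^\infty\vartheta(\tau)\,T_\tau F(t-\tau)\,d\tau
\]
is a weak solution in $\Q_1$ with finite energy. Using smooth partitions of unity in $\tau$, write $\Psi=\sum_{0\le i\le j}\Psi_{ij}$. Here $\Psi_{jj}$ is the contribution of $F_j$ and of $\tau\le C4^{-j}$. For $i<j$, $\Psi_{ij}$ is the contribution of $F_j$ and of $\tau\approx4^{-i}$.

In $\Psi_{jj}$ we let derivatives fall on $F_j$. For $i<j$ we let them fall on the kernel, and the thin support of $F_j$ gives a further factor $2^{-(j-i)(1+a)}$. In both cases
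\[
|D^\alpha\Psi_{ij}|\le C_\alpha\,2^{i(|\alpha|-\ell)}\,2^{-(j-i)(\ell-2s)}.
\]
This holds on $\{y=0\}$ for all $\alpha$, and everywhere for $\alpha=0$. Since $\ell>2s$, the series converges uniformly, and $\Psi$ is continuous.

The traces of $\Psi_i=\sum_{j\ge i}\Psi_{ij}$ satisfy $|D^\alpha\Psi_i|\le C_\alpha2^{i(|\alpha|-\ell)}$. On a cylinder of radius $\rho$, replace each $\Psi_i$ with $2^{-i}>\rho$ by its Taylor polynomial of degree $\lfloor\ell\rfloor$, and discard the others. The total error is $O(\rho^\ell)$.
\end{proof}

\end{document}
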